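\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newcommand{\hen}{H\'enon }
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\sF}{\Sigma_{\mathcal F}}
\newcommand{\kF}{k_{\mathcal F}}
\newcommand{\sign}{\mathop{\rm sign}}
\newcommand{\Proof}{\noindent{\bf Proof: }}
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\title{Sharp Anti-Integrable Bounds for H\'enon Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Continuation from an anti-integrable limit usually gives parameter bounds that stop well short of the first bifurcation. We obtain sharp bounds by taking suitable linear combinations of the equations of motion. For the \hen map with any positive Jacobian, we prove that the subshift of finite type introduced by Sterling, Dullin and Meiss stays hyperbolic exactly until a homoclinic saddle-node bifurcation of type two. For the complete horseshoe we construct a contraction that is valid up to the first tangency, and we give a variational formula for that parameter. The same construction determines the first bifurcation of the horseshoe for symplectic rings of coupled \hen maps, in arbitrarily high dimension. None of the proofs uses a computer.
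\\
\textbf{AMS classification scheme numbers}: 37D05, 37G25, 37B10
\end{abstract}

\section{Introduction}

How far from an anti-integrable (AI) limit \cite{AA} does a given set of symbol sequences survive? We consider this question for the \hen map, written as the recurrence
\begin{equation}\label{henon}
  x_t^2 = k + x_{t+1} + b\,x_{t-1} \;,
\end{equation}
and for coupled copies of it. The AI limit is $k\to\infty$, where the bounded orbits are labeled by arbitrary sequences of signs.

Devaney and Nitecki \cite{DN} proved that (\ref{henon}) has a hyperbolic horseshoe when $k>\frac14(5+2\sqrt5)(1+|b|)^2$. Arguments based on the AI limit give the same range \cite{SM,Chen}, and complex methods extend it to $k>2(1+|b|)^2$ \cite{OV,Mum}. Sterling, Dullin and Meiss \cite{SDM} conjectured the codes of the orbits that bifurcate first. They also proved that for $0\le b\le1$ the subshift
\[
  \sF=\{\bs\in\{-,+\}^{\mZ} : \mbox{there is no $t$ with } s_{t-1}=s_{t+1}=-\}
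\]
survives as long as
\begin{equation}\label{old}
  k>\frac{(1+b)^2(1-b)(5-b)}{4\,(5+2b-b^2-2\sqrt{5+4b})}\;.
\end{equation}
The right side is about $2.37$ at $b=0$, and tends to $3$ as $b\to1$.

The complete horseshoe in the plane is now well understood. Bedford and Smillie showed that it ends in a quadratic tangency, and described its boundary for small $|b|$ \cite{BS}. Arai and Ishii \cite{AI} proved that for every $b\ne0$ the map is a hyperbolic horseshoe if and only if $k>a_{\rm tgc}(b)$, for a real analytic function $a_{\rm tgc}$, and they located the tangency; see also \cite{AIT}. Their proof combines complex dynamics in two variables with interval arithmetic.

Less is known about subshifts and about higher dimensions. Trellises give topological information past the first tangency \cite{Easton}, and computer assisted proofs give hyperbolicity and symbolic descriptions on particular plateaus \cite{Arai,Fro,Men}. We know of no improvement of (\ref{old}), however. For coupled \hen maps the results known to us are sufficient conditions of Devaney--Nitecki type, such as those of Fujioka, Kogawa, Li and Shudo \cite{FKLS}. In this paper we find the exact first bifurcation in both settings.

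Our tool is borrowed from Lagrangian duality for quadratic programs \cite{BV}: add up the equations with suitable multipliers and complete the squares. After fixing notation in \S\ref{sec:ai}, we use this in \S\ref{sec:con} to replace the local contraction of \cite{SM} by a global one. In \S\ref{sec:horse} we show that the best multipliers reach the first bifurcation. For the \hen map this recovers the tangency found in \cite{AI}. What is new there is a formula for $a_{\rm tgc}$, and its exact slopes at $b=0$. In \S\ref{sec:ring} we prove that the formula is also exact for rings of coupled maps.

The last two sections before the conclusions concern $\sF$. In \S\ref{sec:two} we follow the homoclinic orbit $+^\infty-(++)-+^\infty$ to a saddle-node bifurcation at a parameter $\kF(b)<2$. In \S\ref{sec:sub} we prove that no orbit of $\sF$ bifurcates earlier. Thus (\ref{old}) can be replaced by $k>\kF(b)$, and by nothing weaker. At $b=1$ the bifurcation of this homoclinic orbit was located numerically in \cite{SDM} at $k\approx1.627779$.

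\section{Anti-Integrable Limit}\label{sec:ai}

Let $\Gamma=\mZ\times\mZ_N$. An {\it orbit} is a bounded real solution of
\begin{equation}\label{H}
  H_t(x)\equiv x_t^2-k-(Ax)_t=0\;,\qquad (Ax)_t=\sum_{l\in S}c_l\,x_{t+l}\;,\quad t\in\Gamma\;,
\end{equation}
where $S\subset\Gamma\setminus\{0\}$ is finite. We treat two cases. The first is (\ref{henon}), with $N=1$. Time reversal replaces $(k,b)$ by $(k/b^2,1/b)$, so we assume $0<|b|\le1$. The second is the ring
\begin{equation}\label{ring}
  x_{t,i}^2=k+x_{t+1,i}+x_{t-1,i}+\gamma\,(x_{t,i+1}+x_{t,i-1})\;,\qquad \gamma>0,\ N\ge2\;,
\end{equation}
which is a symplectic map of $\mR^{2N}$. Put $C=\sum|c_l|$, and let $\|\cdot\|$ be the supremum norm. For $k>0$, a bounded sequence with all $H_t(x)\le0$ satisfies $\|x\|\le\beta$, where $\beta$ is the positive root of
\[
  \beta^2=k+C\beta\;.
\]

An orbit is {\it nondegenerate} if $(J_xv)_t=2x_tv_t-(Av)_t$ is invertible on $\ell^\infty$. A compact invariant set is uniformly hyperbolic if and only if its orbits are nondegenerate with a common bound on $\|J_x^{-1}\|$. This is the standard characterization of exponential dichotomies \cite[\S7.6]{Henry}; see also \cite{ABM}.

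For large $k$, each code $\bs\in\{-,+\}^\Gamma$ is the sign sequence of exactly one orbit, $x(\bs,k)=\bs\sqrt k+O(1)$. We say that $\bs$ {\it persists} for $k>k_0$ if this orbit extends to a norm-continuous family of nondegenerate orbits on $(k_0,\infty)$. By the implicit function theorem the extension is unique.

An orbit $\xi$ at $k=k_0$ is a {\it fold} if $\ker J_\xi$ is spanned by one vector $\phi$, the range of $J_\xi$ is $\{g:\sum\lambda_jg_j=0\}$ for some $\lambda\in\ell^1$, and
\[
  \sum\lambda_j>0\;,\qquad \sum\lambda_j\phi_j^2>0\;.
\]
Lyapunov--Schmidt reduction with $x=\xi+\tau\phi+\cdots$ then gives $\tau^2\sum\lambda_j\phi_j^2=(k-k_0)\sum\lambda_j$ to leading order. A fold is therefore a generic saddle-node: near $\xi$ there are two orbits for $k$ slightly above $k_0$, and none for $k$ slightly below.

\section{A Global Contraction}\label{sec:con}

Choose weights $\mu_j\ge0$, $j\in\Gamma\setminus\{0\}$, with $|\mu|\equiv\sum\mu_j<1$. Define
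\[
  \lambda_0=1\;,\qquad \lambda_j=-\mu_j\quad(j\ne0)\;,\qquad a_j=\sum_{l\in S}c_l\lambda_{j-l}\;,
\]
and
\begin{equation}\label{kstar}
  K(\mu)=\frac{1}{4(1-|\mu|)}\Big(\sum_{j\ne0}\frac{a_j^2}{\mu_j}-a_0^2\Big)\;,
  \qquad k^*=\inf_\mu K(\mu)\;.
\end{equation}
Here $0/0=0$, and $a^2/0=\infty$ for $a\ne0$.

\begin{teo}\label{thm:con}
Every code persists for $k>k^*$. In this range the bounded orbits form a uniformly hyperbolic set conjugate to the full shift on $2^N$ symbols. Moreover $k^*\le2C^2$.
\end{teo}

\Proof Suppose $k\ge K(\mu)$. Put $\xi_j=a_j/2\lambda_j$ wherever $\lambda_j\ne0$, and $\delta=(1-|\mu|)(k-K(\mu))$. For any bounded $x$,
\begin{align}
  \sum_j\lambda_jH_{t+j}(x)&=\sum_j(\lambda_jx_{t+j}^2-a_jx_{t+j})-k(1-|\mu|)\nonumber\\
  &=(x_t-\xi_0)^2-\sum_{j\ne0}\mu_j(x_{t+j}-\xi_j)^2-\delta\;.\label{ident}
\end{align}
Convolution with $\lambda$ is invertible on $\ell^\infty$, since $|\mu|<1$. So $x$ is an orbit if and only if, for some $\bs$, it is a fixed point of
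\begin{equation}\label{T}
  (T_\bs x)_t=\xi_0+s_t\Big(\delta+\sum_{j\ne0}\mu_j(x_{t+j}-\xi_j)^2\Big)^{1/2}\;.
\end{equation}
By Minkowski's inequality, $T_\bs$ is a contraction of all of $\ell^\infty$, with constant $\theta=|\mu|^{1/2}$. It has one fixed point, which depends continuously on $k\ge K(\mu)$ and equals $x(\bs,k)$ for large $k$.

Let $\delta>0$. Then $|x_t-\xi_0|\ge\sqrt\delta$ on every orbit. Hence $x\mapsto\sign(x-\xi_0)$ is a continuous bijection from the compact set of orbits onto the codes, in the product topology, and it commutes with the shift. Differentiating (\ref{ident}) gives
\begin{equation}\label{dident}
  \sum_j\lambda_j(J_xv)_{t+j}=2(x_t-\xi_0)(v-Bv)_t\;,\qquad
  (Bv)_t=\sum_{j\ne0}\mu_j\frac{x_{t+j}-\xi_j}{x_t-\xi_0}\,v_{t+j}\;.
\end{equation}
The Cauchy--Schwarz inequality gives $\|B\|\le\theta$. Therefore $J_x$ is invertible, with $\|J_x^{-1}\|\le1/((1-\theta)\sqrt\delta)$.

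Finally, solve $4C\mu_j=\sum_l|c_l||\lambda_{j-l}|$, $j\neq0$, by iteration. The solution has $|\mu|\le\frac13$ and $|a_j|\le4C\mu_j$, so $K(\mu)\le2C^2$. \done

Any choice of weights gives a rigorous bound. For the \hen map with $b=1$, take $\mu_{\pm1}=0.17$ and $\mu_{\pm j}=0.035\cdot7^{2-j}$ for $j\ge2$. Then
\[
  k^*\le\frac{600}{347}\left[2\left(\frac{0.965^2}{0.68}+\frac{0.175^2}{0.14}
   +\frac{625}{49}\cdot\frac{7}{1200}\right)-0.17^2\right]<5.6997\;.
\]
The numerical value of the first bifurcation in \cite{SDM} is $5.69931\ldots$

\section{Horseshoe Boundary}\label{sec:horse}

To show that $k^*$ is a bifurcation value, we show that the centers $\xi_j$ belonging to the best weights form an orbit.

\begin{lem}\label{lem:min}
Let $k_0>0$. Suppose that for each $|y|\le\frac12\max|c_l|$ there is an $x$ with $x_0=y$ and $\|x\|\le3C$ such that, at $k=k_0$, $H_0(x)>0$ and $H_j(x)\le0$ for $j\ne0$. Then $k^*>k_0$, and the infimum in (\ref{kstar}) is attained at some $\mu$. For this $\mu$ there is a sequence $\xi$ such that, at $k=k^*$, $\|\xi\|\le\beta$ and
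\begin{equation}\label{kkt}
  a_j=2\lambda_j\xi_j\;,\qquad H_j(\xi)\le0\;,\qquad\lambda_jH_j(\xi)=0\qquad\mbox{for all } j\;.
\end{equation}
\end{lem}

\Proof The sets $M=\{\mu\ge0:|\mu|\le1\}$ and $X=[-3C,3C]^{\Gamma\setminus\{0\}}$ are convex, and compact in the product topology. Write $x=(x_0,x')$ and $L(\mu,x)=\sum\lambda_jH_j(x)$, and let
\[
  \Phi_k(\mu)=\min_{x_0\in\mR}\max_{x'\in X}L
  =-\frac{a_0^2}{4}-k(1-|\mu|)+\sum_{j\ne0}\max_{|z|\le3C}(-\mu_jz^2-a_jz)\;.
\]
The minimum is at $x_0=a_0/2$, and $|a_0|\le\max|c_l|$. The terms of the last sum are continuous and nonnegative, so for $k\ge0$ the function $\Phi_k$ is lower semicontinuous on $M$. Its minimum is therefore attained, and it is continuous and nonincreasing in $k$. This minimum is positive at $k_0$ by hypothesis. It is negative for $k>k^*$, because $\Phi_k(\mu)\le(1-|\mu|)(K(\mu)-k)$. So it vanishes at some $\hat k\in(k_0,k^*]$. Fix $k=\hat k$ and a minimizer $\mu$.

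Suppose $|\mu|=1$. The constant sequence $a_0/2$ gives $L=0$, so it is a maximizer, and hence $a_j=a_0\lambda_j$ for all $j$. The Fourier transform of $\lambda$ is then supported on a level set of the symbol of $A$. That set is finite and the transform is continuous, so $\lambda=0$, which is false. Thus $|\mu|<1$.

Now fix $\xi_0=a_0/2$. For every $\nu\in M$ we have $\max_{x'}L(\nu,(\xi_0,x'))\ge\Phi_k(\nu)\ge0$. The function $L$ is affine in $\nu$, and concave and continuous on the compact convex set $X$. By the minimax theorem \cite{Fan}, $\inf_\nu$ and $\max_{x'}$ can be exchanged. This gives $\xi=(\xi_0,\xi')$ with
\[
  L(\nu,\xi)=H_0(\xi)-\sum\nu_jH_j(\xi)\ge0\qquad\mbox{for all }\nu\in M\;.
\]
Equality holds at $\nu=\mu$, since $\Phi_k(\mu)=0$. As $|\mu|<1$, it follows that $H_j(\xi)\le0$ and $\mu_jH_j(\xi)=0$ for $j\neq0$, and then that $H_0(\xi)=0$. Hence $\|\xi\|\le\beta\le2C$. Each $\xi_j$ is therefore an interior maximizer, so $a_j=2\lambda_j\xi_j$. Consequently $K(\mu)=\hat k$, and $\hat k=k^*$. \done

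\begin{lem}\label{lem:fold}
Suppose in Lemma~\ref{lem:min} that every $\mu_j>0$ and that $\inf_{j\ne0}|\xi_j-\xi_0|>0$. Let $\bs^\pm$ be the two codes with $s_j=\sign(\xi_j-\xi_0)$ for $j\neq0$. Then $\xi$ is a fold at which $x(\bs^+,k)$ and $x(\bs^-,k)$ collide. Every $x(\bs,k)$ has a limit as $k\downarrow k^*$, and the only limits that coincide are those of the translates of this pair.
\end{lem}

\Proof By (\ref{kkt}), $\xi$ is an orbit. The limits are the fixed points of (\ref{T}) with $\delta=0$, and $\xi$ is fixed by both $T_{\bs^\pm}$. If two codes that differ at $t$ have the same fixed point $x$, then $x_t=\xi_0$, and (\ref{ident}) gives $x_{t+j}=\xi_j$ for all $j$.

At $x=\xi$, equation (\ref{dident}) holds for $t\ne0$, and its left side vanishes for $t=0$. So the range of $J_\xi$ is $\{g:\sum\lambda_jg_j=0\}$. The kernel is spanned by the solution of $\phi_0=1$, $\phi_t=(B\phi)_t$ for $t\neq0$, which has $|\phi_t|\le\theta$ for $t\ne0$. Both $\sum\lambda_j$ and $\sum\lambda_j\phi_j^2$ are at least $1-|\mu|$. \done

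\begin{teo}\label{thm:henon}
For the \hen map, the first bifurcation from the AI limit occurs at the value $k^*$ in (\ref{kstar}). It is a generic saddle-node of the orbits
\[
  +^\infty-(\pm)-+^\infty\quad\mbox{if } b>0\;,\qquad
  -^\infty+(\pm)-+^\infty\quad\mbox{if } b<0\;.
\]
\end{teo}

\Proof Apply Lemma~\ref{lem:min} with $k_0=2+|b|$ and
\[
  x=(\ldots,0,0,-\tfrac65\sign b,\ y,\ -2,\ h,h,\ldots)\;,\qquad h=2-\tfrac12|b|\;.
\]
Here $H_0=y^2+|b|/5>0$. The other conditions follow from $|y|\le\frac12$ and $h^2-h\le2-|b|$. Thus $k=k^*>2+|b|$, which is the same as $k>\beta$.

Since $a_j=\lambda_{j-1}+b\lambda_{j+1}$, (\ref{kkt}) gives
\[
  \lambda_i(\xi_i^2+k)=W_i-W_{i+1}\;,\qquad W_i=\lambda_{i-1}\xi_i-b\lambda_i\xi_{i-1}\;.
\]
Summing over a half line yields
\begin{align}
  -\lambda_{j-1}\xi_j&=\sum_{i\ge j}\mu_i(\xi_i^2+k)+b\mu_j\xi_{j-1}&&(j\ge1)\;,\nonumber\\
  -b\lambda_{j+1}\xi_j&=\sum_{i\le j}\mu_i(\xi_i^2+k)+\mu_j\xi_{j+1}&&(j\le-1)\;.\label{tail}
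\end{align}
The sequence $\lambda$ satisfies a three-term recurrence, so it cannot vanish at two adjacent sites. As $k>\beta\ge\|\xi\|$, both right sides are positive. Hence no $\lambda_j$ vanishes, and
\[
  \xi_1<0\;,\qquad \xi_j>0\ \ (j\ge2)\;,\qquad b\xi_{-1}<0\;,\qquad b\xi_j>0\ \ (j\le-2)\;.
\]
These are the stated signs. To apply Lemma~\ref{lem:fold} it suffices to show $|\xi_j|>|b|>|\xi_0|$ for $j\ne0$.

The infimum $m$ of $\xi_j$ over $j\ge2$ satisfies $m^2\ge k-|b|\beta+m$, so $m>1$. The infimum $m'$ of $|\xi_j|$ over $j\le-2$ satisfies $m'^2\ge k-\beta+|b|m'$, so $m'>|b|$. Also $\xi_{\pm1}^2\ge k-\frac12>1$. Finally (\ref{tail}) gives $|b\xi_{-1}|>\mu_{-1}\xi_{-1}^2$, so $\mu_{-1}<|b|$ and $|\xi_0|=\frac12|\mu_{-1}+b\mu_1|<|b|$. \done

These are the codes conjectured in \cite{SDM}. The degenerate orbit $\xi$ is a pointwise limit of periodic orbits, so it is nonwandering. Comparison with \cite{AI} therefore gives $a_{\rm tgc}=k^*$. It was shown in \cite{AIT}, with computer assistance, that the slope of this function at $b=0^+$ lies between $9/8$ and $23/8$. We can evaluate it.

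\begin{cor}
$\displaystyle\lim_{b\to0^\pm}\frac{da_{\rm tgc}}{db}=\pm\frac{3}{\sqrt2}-\frac18$\,.
\end{cor}

\Proof The fold continues to a smooth curve of folds in the $(b,k)$ plane, with slope $-\sum\lambda_j\xi_{j-1}/\sum\lambda_j$. By Theorem~\ref{thm:con} this curve touches the smooth graph of $a_{\rm tgc}$ from below, so the slopes agree.

As $b\to0$ we have $k^*\to2$, because $2+|b|<k^*\le2(1+|b|)^2$. The estimates above give $\xi_0\to0$, $\xi_{-1}\to\mp\sqrt2$, $\xi_1\to-2$, and $\xi_j\to2$ uniformly for $j\ge2$. By (\ref{tail}), $\sum_{j<0}\mu_j\to0$. By (\ref{kkt}), $(\mu_j)_{j\ge1}\to(4^{-j})$ in $\ell^1$. The slope tends to $-\frac32(\mp\sqrt2+\frac18-\frac1{24})$. \done

\section{Coupled Maps}\label{sec:ring}

Theorem~\ref{thm:con} applies to every ring (\ref{ring}). We now show that it is sharp. Here $S$ is the set of lattice neighbors of the origin.

\begin{teo}\label{thm:ring}
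Let $N\ge5$ and $\gamma>0$, or let $N=2$ and $0<\gamma\le\frac12$. The first bifurcation of the $2^N$-symbol horseshoe of (\ref{ring}) occurs at $k^*$, and $\frac{10}{9}C^2<k^*\le2C^2$ with $C=2+2\gamma$. It is a generic saddle-node of the two homoclinic orbits whose codes are $\pm$ at the origin, $-$ on $S$, and $+$ elsewhere. Up to translation, no other orbits collide at $k^*$.
\end{teo}

\Proof Rescale $x$ and $k$ so that $C=1$. Then each $c_l\le\frac12$, and no two sites of $S$ are adjacent. Let $P=\Gamma\setminus(S\cup\{0\})$. From any site of $P$, the steps that land in $S$ have total weight at most $\omega$, where $\omega=\frac12$ for $N\ge5$, and $\omega=1-c_{(1,0)}\le\frac23$ for $N=2$.

In Lemma~\ref{lem:min} take $k_0=\frac{10}9$, with $x=-\frac98$ on $S$ and $x=\frac34$ on $P$. Then $H_0\ge\frac98-\frac{10}9>0$. The conditions on $S$ and on $P$ follow from
\[
  \tfrac{81}{64}\le\tfrac{10}9-\tfrac18+\tfrac38\;,\qquad
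  \tfrac9{16}\le\tfrac{10}9-\tfrac23\cdot\tfrac98+\tfrac13\cdot\tfrac34\;.
\]
So $k=k^*>\frac{10}9$. This gives $\beta>\frac53$, and $k=\beta(\beta-1)>\omega\beta$.

For $i\in P$, (\ref{kkt}) reads $2\xi_i\mu_i=\sum c_l\mu_{i-l}$. If $\mu_i=0$, then $\mu$ vanishes on the connected component of $i$ in $P$ and on all neighbors of that component. These sites include one of $j=(\pm1,0)$, together with all its neighbors other than the origin. Then $\lambda_j=0$ while $a_j=c_j\ne0$, contrary to (\ref{kkt}). Therefore $\mu_i>0$, $\xi_i>0$ and $H_i(\xi)=0$ on $P$. The infimum $m$ of $\xi$ on $P$ satisfies $m^2\ge k-\omega\beta+(1-\omega)m$, so $m>1-\omega\ge\frac13$.

Now let $j\in S$. Let $O$ be the row or column of $\Gamma$ that contains $j$ but not the origin, so that $O\setminus\{j\}\subset P$. Let $w$ be the total weight of the steps along $O$. In all cases $w<1$ and $w\le2(1-\omega)<2m$. Sum $a_i=2\lambda_i\xi_i$ over $O$. The steps across $O$ have weight $c_j$, and one of them comes from the origin, so
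\[
  -\sum_{i\in O}\mu_i(2\xi_i-w)\ge c_j(1-|\mu|)>0\;.
\]
The terms $\mu_i(2\xi_i-w)$ with $i\ne j$ are positive. Hence $\mu_j>0$ and $\xi_j<\frac12$. Since $|\xi_0|\le\frac14$, the equation $H_j(\xi)=0$ gives $\xi_j^2\ge k-\frac18>\frac14$, and so $\xi_j<-\frac12$. Lemma~\ref{lem:fold} now applies. The orbit $\xi$ is homoclinic to the $+$ fixed point because $x(\bs,k^*)$, a uniform limit of continuous functions of $\bs$, is continuous in $\bs$. \done

The four-dimensional map of \cite{FKLS}, with equal parameters $a_0=a_1=a$ and coupling $c$, becomes (\ref{ring}) under $x\mapsto c/2-x$. Its parameters are $N=2$, $\gamma=c/2$ and $k=a-c-c^2/4$. Theorem~\ref{thm:ring} thus gives the first bifurcation of its four-symbol horseshoe for $0<c\le1$.

\section{A Homoclinic Orbit of Type Two}\label{sec:two}

We return to the \hen map, with $0<b\le1$. The orbit that limits $\sF$ has the code
\[
  \bs^{\mathcal F}=+^\infty-(++)-+^\infty\;,
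\]
with the minus signs placed at $0$ and $3$. From now on $\xi$, $\mu$ and $\lambda$ refer to this orbit. Write $z=\xi_{-1}$, $\sigma=-\xi_0$, $\rho=-\xi_3$ and $y=\xi_4$. The central equations are
\begin{equation}\label{six}
\begin{aligned}
  z^2&=k-\sigma+b\xi_{-2}\;,&\sigma^2&=k+\xi_1+bz\;,&\xi_1^2&=k+\xi_2-b\sigma\;,\\
  \xi_2^2&=k-\rho+b\xi_1\;,&\rho^2&=k+y+b\xi_2\;,&y^2&=k+\xi_5-b\rho\;.
\end{aligned}
\end{equation}
Subtracting the fourth from each of the first three gives
\begin{align}
  \sigma-\rho&=\xi_2^2-z^2+b(\xi_{-2}-\xi_1)\;,\label{r1}\\
  \sigma^2&=\rho+\xi_2^2+(1-b)\xi_1+bz\;,\label{r2}\\
  \xi_1^2+b\xi_1&=\xi_2^2+\xi_2+\rho-b\sigma\;.\label{r3}
\end{align}
We will show that until it bifurcates the orbit obeys
\begin{equation}\label{box}
\begin{gathered}
  \xi_1,\xi_2\ge0\;,\qquad\rho\ge\tfrac32\;,\qquad\sigma\ge\tfrac{14+b}{10}\;,\qquad
  y\ge\tfrac{3-b}2\;,\qquad z\ge b\;,\\
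  \xi_j\ge\tfrac{3+b}2\quad(j\ge5)\;,\qquad\xi_j\ge1+b\quad(j\le-2)\;.
\end{gathered}
\end{equation}

Given (\ref{box}), define ratios by the continued fractions
\[
  r_j=\frac1{2\xi_j-br_{j+1}}\quad(j\ge4)\;,\qquad r_j=\frac b{2\xi_j-r_{j-1}}\quad(j\le-1)\;.
\]
These recursions contract $[0,\frac13]$ for $j\ge5$ and $[0,\frac b2]$ for $j\le-2$. So all the $r_j$ are well defined, positive, and continuous in $\xi$. Put
\[
  \mu_3=\frac1{2\rho+br_4}\;,\quad\mu_j=r_j\mu_{j-1}\ \ (j\ge4)\;,\qquad
  \mu_0=\frac b{2\sigma+r_{-1}}\;,\quad\mu_j=r_j\mu_{j+1}\ \ (j\le-1)\;.
\]
Define two functionals and their total weights,
\[
  L_1g=g_1-\sum_{j\le0}\mu_jg_j\;,\quad L_2g=g_2-\sum_{j\ge3}\mu_jg_j\;,\qquad
  \Theta_1=\sum_{j\le0}\mu_j\;,\quad\Theta_2=\sum_{j\ge3}\mu_j\;.
\]
Their coefficients solve the adjoint equation at the sites $j\le0$ and $j\ge3$. Hence for all bounded $v$,
\begin{equation}\label{LJ}
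  L_1J_\xi v=D_1v_1-v_2\;,\qquad L_2J_\xi v=D_2v_2-bv_1\;,
\end{equation}
where $D_1=2\xi_1+\mu_0$ and $D_2=2\xi_2+b\mu_3$.

\begin{lem}\label{lem:box}
Suppose an orbit satisfies (\ref{box}) and $D_1D_2\ge b$. Then $k>\frac{21}{20}$, and the inequalities (\ref{box}) are strict, uniformly in $j$. Moreover $\Theta_1<\frac b2$ and $\Theta_2<\frac12$, and if $b\le\frac23$ then $D_1\ge1$.
\end{lem}

\Proof All decimals below are exact.

{\it The parameter and the tails.} By (\ref{six}),
\[
  (1+b)k=\rho+b^2\sigma+b(\xi_1^2-\xi_1)+(\xi_2^2-b\xi_2)\ge1.5-0.25b+1.15b^2>1.05(1+b)\;.
\]
For $j\ge5$ we have $\xi_j^2\ge k+\frac{3+b}2+\frac{b(3-b)}2$, and for $j\le-2$ we have $\xi_j^2\ge k+b+b(1+b)$. These exceed $(\frac{3+b}2)^2$ and $(1+b)^2$, respectively, by at least $k-1$.

{\it The bounds on $y$ and $\rho$.} Let $m>0$ solve $m^2=k+m$. Considering $\max(\xi_1,\xi_2)$ and $\inf_{j\ge5}\xi_j$ shows that $\xi_1\le m\le\xi_5$ and $\xi_2<m$. So $y^2-\xi_2^2=(1-b)\rho+\xi_5-b\xi_1\ge0$, and therefore $\rho\le1+\rho^2/4\le1+k/4+y/2$. Inserting this in the equation for $y$ gives
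\[
  y\big(y+\tfrac b2\big)\ge k\big(1-\tfrac b4\big)+\tfrac{3-b}2>\tfrac{10-3b}4\;.
\]
At $y=\frac{3-b}2$ the left side is only $\frac{9-3b}4$. Next, if $\rho=\frac32$ then $y^2\ge k+\frac32-b>1.44$, so $\rho^2\ge k+y>2.25$, a contradiction.

{\it The bound on $\sigma$.} Suppose $\sigma=1.4+0.1b$. By (\ref{r2}),
\begin{equation}\label{sig}
  (1-b)\xi_1+bz\le0.46+0.29b=0.71(1-b)+b^2-(b-\tfrac12)^2\;.
\end{equation}
As $z\ge b$, this implies $b<0.87$ and $\xi_1\le0.71$. Then (\ref{r1}) gives $z^2\ge b^2+0.19b+0.1\ge(b+0.14)^2$. By (\ref{r3}), $\xi_1^2+b\xi_1\ge1.5(1-b)$, so $\xi_1\ge1.2(1-b)$. Putting these two bounds in (\ref{sig}) gives $2.2b^2-2.55b+0.74\le0$. This is impossible, since the discriminant $6.5025-6.512$ is negative.

{\it The bound on $z$.} Suppose $z=b$. Then $\sigma=k+b\xi_{-2}-b^2\ge k+b$. We first use (\ref{r1}) to show $\sigma\ge\rho$. If $\xi_2\ge b$, then $\xi_1^2-\xi_{-2}^2\le\xi_2-b$, so $\xi_1-\xi_{-2}\le\xi_2-b$ and $\sigma-\rho\ge\xi_2(\xi_2-b)\ge0$. If $\xi_2<b$, then
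\[
  \xi_1^2<k-b(\sigma-1)\le k-b^2\;.
\]
In that case $2\xi_1\le1+\xi_1^2\le1+\sigma$, so $(\xi_1+b)^2\le k+2b+b^2\le\xi_{-2}^2$, and again $\sigma\ge\rho$.

It follows that $y^2-\xi_1^2=b(\sigma-\rho)+\xi_5-\xi_2>0$, while
\[
  0\ge\rho^2-\sigma^2=y-\xi_1+b(\xi_2-b)\;.
\]
So $\xi_2<b$ and $\xi_1\ge y-b^2$. Now $k>\xi_1=\sigma^2-k-b^2\ge k(k-1+2b)$, which gives $k<2-2b$ and $b<\frac12$. Hence $(\frac32-b)^2\le\xi_1^2<2-2b-b^2$. This says $2b^2-b+\frac14<0$, which is false.

{\it The bounds on $\xi_1$ and $\xi_2$.} Recall that $\mu_0\le b/2\sigma$ and $\mu_3\le1/2\rho$. If $\xi_2=0$, then $(D_1/2)^2\le k-b\sigma+\frac b2+\frac{b}{16}<\rho^2$ and $D_2\le b/2\rho$. If $\xi_1=0$, then $(D_2/2)^2\le k-\rho+\frac12+\frac1{36}<\sigma^2$ and $D_1\le b/2\sigma$. Both contradict $D_1D_2\ge b$.

{\it The total weights.} Let $w_j=0$ for $j\le2$, $w_3=-\frac12$, and $w_j=\frac12$ for $j\ge4$. The strict form of (\ref{box}) gives $(J_\xi w)_j>1$ for $j\ge3$. By (\ref{LJ}),
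\[
  \Theta_2<\sum_{j\ge3}\mu_j(J_\xi w)_j=(J_\xi w)_2=\tfrac12\;.
\]
Similarly, let $w_j=0$ for $j\ge1$, $w_0=-\frac12$, $w_{-1}=\frac{4+b}{10b}$, and $w_j=\frac{3+2b}{10b}$ for $j\le-2$. At $j=0$, $j=-1$, $j=-2$ and $j\le-3$, the quantity $(J_\xi w)_j-1$ exceeds
\[
  0\;,\qquad0\;,\qquad\frac{(1-b)^2}{5b}\;,\qquad\frac{(1-b)(3-2b)}{10b}\;,
\]
respectively. Hence $\Theta_1<(J_\xi w)_1=\frac b2$.

{\it The bound on $D_1$.} Suppose $b\le\frac23$ and $D_1<1$. Then $\xi_1<\frac12$. Also $D_2>b$, which gives $\xi_2>b/3$. By (\ref{r3}), $b\sigma>\frac54-\frac b6$, so $\sigma>1.7$. By (\ref{six}), $k<\frac14+b(\sigma-\frac13)\le\frac23\sigma+\frac1{36}<\sigma$. Since $\beta\le2+k/2$, we get $z^2<b\beta<\frac43+\frac\sigma3<\sigma^2$. Thus $\sigma^2=k+\xi_1+bz<\frac43\sigma+\frac{19}{36}$, which is false for $\sigma>1.7$. \done

\begin{lem}\label{lem:kF}
There is a number $\kF(b)\in(\frac{21}{20},2)$ such that $\bs^{\mathcal F}$ persists for $k>\kF$ and converges to a fold as $k\downarrow\kF$. The fold satisfies (\ref{box}) and $D_1D_2=b$.
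\end{lem}

\Proof Consider $J_\xi v=g$ for an orbit as in Lemma~\ref{lem:box}. Given $v_1$ and $v_2$, the equations with $j\ge3$ are strictly diagonally dominant. So are those with $j\le0$, once $v_0/b$ is used as the unknown in place of $v_0$. The remaining two equations can be replaced by (\ref{LJ}). Thus $\xi$ is nondegenerate if and only if $D_1D_2\ne b$.

Suppose $D_1D_2=b$. Then the kernel is one dimensional, and the range is the null space of $L_2+(b/D_1)L_1$. Let $\lambda_j$ be the coefficients of this functional. Their sum is positive, since $\Theta_1,\Theta_2<1$. The kernel is spanned by $\phi_j=b^{j-2}\lambda_j$. We have $|\phi_j|<\frac12$ for $j\ge3$. For $j\le0$ we have $b^{j-1}\mu_j\le1/2b$, because $\Theta_1<b/2$ and $r_j\le b/2$ when $j\le-2$. Therefore
\[
  \sum\lambda_j\phi_j^2\ge\frac78+\frac{b-1/8}{D_1^3}\ge\frac34\;,
\]
where we used $D_1\ge1$ for $b<\frac18$. So $\xi$ is a fold.

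Let $(\kF,\infty)$ be the maximal interval on which $\bs^{\mathcal F}$ persists. For large $k$ the orbit satisfies (\ref{box}) and $D_1D_2>b$. By Lemma~\ref{lem:box} and nondegeneracy it does so on the whole interval. In the tails,
\[
  0\le\beta-\xi_j=\frac{(\beta-\xi_{j+1})+b(\beta-\xi_{j-1})}{\beta+\xi_j}\;,\qquad\beta+\xi_j\ge2(1+b)\;,
\]
so $\beta-\xi_j$ decays geometrically, uniformly for bounded $k$. The orbits therefore converge in norm along some sequence $k\downarrow\kF$. By maximality the limit is degenerate, so it is a fold, and the branch is one of the two that emanate from it. Lemma~\ref{lem:box} gives $\kF>\frac{21}{20}$.

Finally suppose $k=\kF\ge2$. With $m^2=k+m$ we have $2\le m\le k$ and $\beta\le m+b$. Then (\ref{six}) gives $y,z\le m$, and so $\rho\le k+b\xi_2/4$ and $\sigma\le k+\xi_1/4$. It follows that
\[
  \xi_2\big(\xi_2+\tfrac b4\big)\ge b\xi_1\;,\qquad\xi_1\big(\xi_1+\tfrac14\big)\ge2(1-b)+\xi_2\;.
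\]
If $\xi_1<\frac12$, the second inequality gives $b>\frac{13}{16}$ and $\xi_2<\frac34\xi_1<\frac38$, which contradicts the first. So $\xi_1\ge\frac12$, and the first gives $\xi_2\ge\frac b2$. But then $D_1D_2>4\xi_1\xi_2\ge b$, a contradiction. \done

\section{Persistence of the Subshift}\label{sec:sub}

The multipliers of this one fold control every orbit of $\sF$.

\begin{teo}[Exact range of persistence of $\sF$]\label{thm:sub}
Let $0<b\le1$. Every $\bs\in\sF$ persists for $k>\kF(b)$, and in particular for $k\ge2$. In this range the orbits $x(\bs,k)$ form a uniformly hyperbolic set conjugate to $\sF$. The bound is optimal: at $\kF(b)$ the orbit $+^\infty-(++)-+^\infty$ is destroyed in a generic saddle-node bifurcation.
\end{teo}

\Proof The last statement is Lemma~\ref{lem:kF}. Let $\xi$ be the fold, and let $x$ be an orbit at $k=\kF+\Delta$, with $\Delta>0$. For a pair of adjacent sites $(t+1,t+2)$, which we call a {\it window}, put $u_j=x_{t+j}-\xi_j$. Then $u_j^2+(J_\xi u)_j=\Delta$. Applying $L_1$ and $L_2$ gives
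\begin{equation}\label{win}
\begin{aligned}
  u_1^2+D_1u_1-u_2&=f_1\equiv\Delta(1-\Theta_1)+\sum_{j\le0}\mu_ju_j^2\;,\\
  u_2^2+D_2u_2-bu_1&=f_2\equiv\Delta(1-\Theta_2)+\sum_{j\ge3}\mu_ju_j^2\;.
\end{aligned}
\end{equation}
Note that $f_1,f_2\ge\Delta/2$.

Fix $\bs\in\sF$, and consider the condition that $u_1,u_2\ge0$ in every window with symbols $++$. It holds for $x(\bs,k)$ when $k$ is large. When it holds, (\ref{win}) gives $u_i^2+D_iu_i\ge\Delta/2$, so it holds with a uniform margin. It is therefore preserved along the branch while $k>\kF$. We claim that it implies
\begin{equation}\label{apriori}
  \|v\|\le{\rm const}\,\|J_xv\|\;.
\end{equation}
Here and below, constants are uniform in $\bs$ and for $k$ in compact subsets of $(\kF,\infty)$.

{\it Estimates in a window.} Let $g=J_xv$, and index $v$ relative to the window. Put
\[
  E_1=D_1+2u_1=2x_{t+1}+\mu_0\;,\qquad E_2=D_2+2u_2=2x_{t+2}+b\mu_3\;,\qquad d=E_1E_2-b\;.
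\]
Since $J_x=J_\xi+2u$, applying $L_1$ and $L_2$ to $g$ and using Cauchy--Schwarz gives
\[
  E_1v_1-v_2=h_1\;,\qquad E_2v_2-bv_1=h_2\;,\qquad|h_i|\le2\sqrt{\Theta_if_i}\,\|v\|+2\|g\|\;.
\]
Thus $dv_1=E_2h_1+h_2$ and $dv_2=bh_1+E_1h_2$. Substituting the left sides of (\ref{win}) for $f_1,f_2$ verifies the two identities
\begin{align*}
  d^2&=4(bE_1f_1+E_1^2f_2)+(E_1D_2-b)^2+4bE_1u_1^2\;,\\
  d^2&=4(E_2^2f_1+E_2f_2)+(E_2D_1-b)^2+4E_2u_2^2\;.
\end{align*}
Every window used below has $\max(E_1,E_2)\ge\sqrt b$, and hence $d^2\ge2b\Delta$. Let $\Theta=\max(\Theta_1/b,\Theta_2)<\frac12$. A second use of Cauchy--Schwarz gives
\[
  |v_i|\le\sqrt{\Theta Q_i}\,\|v\|+{\rm const}\,\|g\|\;,
\]
where we may take
\begin{align}
  Q_1&=\frac{E_2^2}{E_1}+\frac1{E_1^2}\;,&Q_2&=1+\frac{b^2}{E_1}&&\mbox{if } E_1>0\;,\label{QF}\\
  Q_1&=b+\frac1{E_2}\;,&Q_2&=\frac{E_1^2}{E_2}+\frac{b^3}{E_2^2}&&\mbox{if } E_2>0\;.\label{QB}
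\end{align}

{\it Sites with symbol $+$.} In $\sF$ each such site lies in a $++$ window. There $E_1,E_2>0$ and $E_1E_2>D_1D_2=b$. We show that both $Q_i$ can be taken to be at most $2$.

For $Q_2$, use (\ref{QF}) if $E_1\ge b^2$. Otherwise $E_1<1<E_2$, and we use (\ref{QB}).

For $Q_1$, use (\ref{QB}) if $E_2\ge1/(2-b)$. Otherwise $E_2<1$ and $E_1>b(2-b)$, and we use (\ref{QF}). If $E_1\ge1$ this gives $Q_1\le2$. If $E_1<1$, then $D_1<1$, so $b>\frac23$ by Lemma~\ref{lem:box}. In this case
\[
  Q_1\le\frac1{b(2-b)^3}+\frac1{b^2(2-b)^2}=\frac2{b^2(2-b)^3}\le2\;,
\]
because $b^2(2-b)^3$ is log-concave, with values $\frac{256}{243}$ at $b=\frac23$ and $1$ at $b=1$.

{\it Sites with symbol $-$.} Let $s_n=-$. If $|x_n|\ge\frac{21}{20}$, the $n$th equation of $J_xv=g$ gives $|v_n|\le\frac{20}{21}\|v\|+\|g\|$. Suppose $|x_n|<\frac{21}{20}$. In $\sF$ every $-$ is either preceded or followed by $++$. In the first case $x_{n-1}>0$ and $x_{n-2}\ge\xi_1$, so by (\ref{six}),
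\[
  x_{n-1}^2\ge\kF+b\xi_1-\tfrac{21}{20}\ge\rho-\tfrac{21}{20}>\tfrac14\;.
\]
The window $(n-1,n)$ then has $E_1>1$, and $Q_2\le2$ by (\ref{QF}). In the second case $x_{n+1}>0$ and $x_{n+2}\ge\xi_2$. Since $\kF+\xi_2\ge b\sigma$,
\[
  x_{n+1}^2\ge\kF+\xi_2-\tfrac{21}{20}b\ge\max\big(\tfrac{21}{20},\tfrac75b\big)-\tfrac{21}{20}b>\tfrac14\;.
\]
The window $(n,n+1)$ then has $E_2>1$, and $Q_1\le2$ by (\ref{QB}).

Taking the supremum over all sites gives $\|v\|\le\max(\sqrt{2\Theta},\frac{20}{21})\|v\|+{\rm const}\,\|g\|$. This proves (\ref{apriori}).

{\it Continuation.} Suppose the maximal interval on which $\bs$ persists is $(k_1,\infty)$, with $k_1>\kF$. By (\ref{apriori}), $J_x^{-1}$ and $dx/dk=J_x^{-1}{\bf 1}$ stay bounded as $k\downarrow k_1$. The branch then has a nondegenerate limit and extends past $k_1$, a contradiction. So $\bs$ persists for $k>\kF$.

Nondegenerate branches cannot meet, so $\bs\mapsto x(\bs,k)$ is one-to-one and commutes with the shift. To see that it is continuous, let $\bs^n\to\bs$. The curves $x(\bs^n,\cdot)$ are locally Lipschitz, uniformly in $n$, so every subsequence has a further subsequence that converges coordinatewise to a norm-continuous curve of orbits. This curve equals $x(\bs,\cdot)$ for large $k$, and hence for all $k>\kF$ by local uniqueness. The image of $\sF$ is therefore compact and conjugate to $\sF$, and by (\ref{apriori}) it is uniformly hyperbolic. \done

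Since $\sF$ is invariant under time reversal, the exact range for $b>1$ is $k>b^2\kF(1/b)$.

\section{Conclusions}

The earlier AI bounds solve each equation for its own variable. We first combine the equations, using the adjoint null vector of the orbit that is about to bifurcate. Because the map is quadratic, the combined equation is a difference of squares with no remainder, and the estimates stay valid up to the bifurcation itself.

For $\sF$ this replaces (\ref{old}) by the optimal range, for every positive Jacobian. For the complete horseshoe it gives the formula (\ref{kstar}), which is exact for the \hen map and for the rings of Theorem~\ref{thm:ring}.

Two questions remain. For rings with $N=3$ or $4$, or with $N=2$ and $\gamma>\frac12$, we have shown only that $k>k^*$ is sufficient. And although $k^*$ is the first bifurcation in Theorem~\ref{thm:ring}, we have not excluded that a complete horseshoe reappears at some smaller $k$, as \cite{AI} does in the plane.

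\begin{thebibliography}{99}
\bibitem{AA} S. Aubry and G. Abramovici. Chaotic trajectories in the standard map: the concept of anti-integrability. {\it Physica D} 43 (1990).
\bibitem{DN} R. Devaney and Z. Nitecki. Shift automorphisms in the H\'enon mapping. {\it Commun. Math. Phys.} 67 (1979).
\bibitem{SM} D. Sterling and J. D. Meiss. Computing periodic orbits using the anti-integrable limit. {\it Phys. Lett. A} 241 (1998).
\bibitem{Chen} Y.-C. Chen. A proof of Devaney--Nitecki region for the H\'enon mapping using the anti-integrable limit. Preprint mp\_arc 16-29 (2016).
\bibitem{OV} R. W. Oberste-Vorth. Complex horseshoes and the dynamics of mappings of two complex variables. arXiv:math/0507073.
\bibitem{Mum} P. Mummert. Holomorphic shadowing for H\'enon maps. {\it Nonlinearity} 21 (2008).
\bibitem{SDM} D. Sterling, H. R. Dullin and J. D. Meiss. Homoclinic bifurcations for the H\'enon map. {\it Physica D} 134 (1999), 153--184.
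\bibitem{BS} E. Bedford and J. Smillie. Real polynomial diffeomorphisms with maximal entropy: tangencies. {\it Ann. of Math.} 160 (2004). Part II: small Jacobian. {\it Ergodic Theory Dynam. Systems} 26 (2006).
\bibitem{AI} Z. Arai and Y. Ishii. On parameter loci of the H\'enon family. {\it Commun. Math. Phys.} 361 (2018). arXiv:1501.01368.
\bibitem{AIT} Z. Arai, Y. Ishii and H. Takahasi. Boundary of the horseshoe locus for the H\'enon family. arXiv:1803.09381.
\bibitem{Easton} R. Easton. Trellises formed by stable and unstable manifolds in the plane. {\it Trans. Amer. Math. Soc.} 294 (1986).
\bibitem{Arai} Z. Arai. On hyperbolic plateaus of the H\'enon map. {\it Experiment. Math.} 16 (2007).
\bibitem{Fro} R. M. Frongillo. Topological entropy bounds for hyperbolic plateaus of the H\'enon map. arXiv:1001.4211.
\bibitem{Men} V. Mendoza. Proof of the pruning front conjecture for certain H\'enon parameters. arXiv:1112.0705.
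\bibitem{FKLS} K. Fujioka, R. Kogawa, J. Li and A. Shudo. Coupled H\'enon map, Part I: topological horseshoes and uniform hyperbolicity. arXiv:2303.05769.
\bibitem{BV} S. Boyd and L. Vandenberghe. {\it Convex Optimization}. Cambridge University Press, 2004.
\bibitem{Henry} D. Henry. {\it Geometric Theory of Semilinear Parabolic Equations}. Lecture Notes in Math. 840, Springer, 1981.
\bibitem{ABM} S. Aubry, R. S. MacKay and C. Baesens. Equivalence of uniform hyperbolicity for symplectic twist maps and phonon gap for Frenkel--Kontorova models. {\it Physica D} 56 (1992).
\bibitem{Fan} K. Fan. Minimax theorems. {\it Proc. Nat. Acad. Sci. USA} 39 (1953).
\end{thebibliography}

\end{document}
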